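\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ft}{\mathfrak{t}}

\begin{document}

\title{Planar Contact Structures on Plumbed 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\xi$ be the contact structure induced on the boundary $Y$ of a tree plumbing of spheres by a Stein structure. We show that if $\xi$ is planar, then the reduced Heegaard-Floer homology of $-Y$ in the $\mathrm{spin}^c$ structure of $\xi$ vanishes in all degrees below $d+6$, where $d$ is the correction term. The tree may have any number of bad vertices, and the constant $6$ is optimal. Karakurt had proved the vanishing in degree $d$ for trees with at most one bad vertex. We also construct planar Lefschetz fibrations on plumbings with a bad vertex, and obtain necessary and sufficient conditions for planarity in two families. In particular, we determine which tight contact structures on small Seifert fibered $L$-spaces are planar.
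\end{abstract}

\maketitle

\section{Introduction}

A contact structure on a closed $3$-manifold is called \emph{planar} if it is supported by an open book with pages of genus zero. Etnyre \cite{E} found the first obstructions to planarity, in the intersection forms of symplectic fillings. Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS1} then proved that the contact invariant $c^+(\xi)\in HF^+(-Y)$ of a planar contact structure lies in the image of every power of $U$. Karakurt made this condition computable for plumbed manifolds.

Let $G$ be a weighted tree, $X(G)$ the corresponding plumbing of disk bundles over spheres, and $Y(G)$ its boundary. We write $-w(v)$ for the weight of a vertex $v$ and $\deg(v)$ for its valence. The vertex is \emph{bad} if $\deg(v)>w(v)$. Floer homology is taken over $\F=\Z/2\Z$.

\begin{theo}[Theorem 1.4 in \cite{K}]\label{kar}
Let $G$ be negative definite with at most one bad vertex. Let $\xi$ be induced by a Stein structure on $X(G)$, let $\ft$ be its $\mathrm{spin}^c$ structure, and put $d=d(-Y(G),\ft)$. If $\xi$ is planar, then $d_3(\xi)=-d-1/2$ and $HF^+_d(-Y(G),\ft)$ has rank one.
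\end{theo}

Our main theorem removes the hypothesis on bad vertices and extends the conclusion to the largest possible range of degrees.

\begin{theo}\label{main}
Let $G$ be any negative definite tree, and let $\xi$, $\ft$, $d$ be as above. If $\xi$ is planar, then $d_3(\xi)=-d-1/2$ and $HF^+_{\mathrm{red}}(-Y(G),\ft)$ vanishes in all degrees less than $d+6$.

There is a planar example, with one bad vertex, in which this group is non-zero in degree $d+6$.
\end{theo}

Even for one bad vertex, Theorem \ref{main} detects non-planar structures on which the obstruction of \cite{OSS1} vanishes (Example \ref{seven}).

\begin{rem}
It is suggested in \cite{K} that Theorem \ref{kar} might hold for all rational homology spheres. The corks of Karakurt, Oba and Ukida \cite{KOU} show that it does not. They carry two Stein structures, one with planar boundary, whose contact invariants are distinct non-zero elements of degree $d=0$. So some hypothesis on the manifold is needed.
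\end{rem}

One would like to know exactly when planarity occurs. If $G$ has no bad vertices, the standard Stein structures on $X(G)$ have planar boundary, by Sch\"onenberger \cite{S}. The work closest to ours is that of Ghiggini, Golla and Plamenevskaya \cite{GGP}. They proved that a bad vertex rules out planarity in two cases: when $\xi$ is the canonical contact structure of a singularity link, and when the neighbors of the bad vertex have weights $-2$ or $-3$. (The Floer homology of the first case is studied in \cite{BP}.) We shall see that in general a bad vertex does not rule out planarity.

For a characteristic class $K\in H^2(X(G);\Z)$, define the \emph{type} of a vertex $v$ to be
$$(p(v),n(v))=\Big(\frac{w(v)+K(v)}{2},\ \frac{w(v)-K(v)}{2}\Big).$$
We consider only classes with $p(v),n(v)\geq1$ for all $v$. These are the Chern classes of the standard Stein structures, in which the Legendrian unknot at $v$ has $p(v)-1$ positive and $n(v)-1$ negative stabilizations. A vertex is \emph{one-sided} if $p(v)=1$ or $n(v)=1$. We call $K$ \emph{planar} if it is the first Chern class of some Stein structure on $X(G)$ that induces a planar contact structure. Finally, a set $S$ of vertices is \emph{admissible} if for every $T\subset S$,
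$$\sum_{u\in T}\big(p(u)-1\big)\geq\binom{|T|}{2}\qquad\text{and}\qquad\sum_{u\in T}\big(n(u)-1\big)\geq\binom{|T|}{2}.$$
These are Landau's inequalities for the scores in a tournament \cite{L}.

\begin{theo}\label{landau}
If $K$ is planar, then the neighbors of any vertex $c$ can be partitioned into at most $w(c)$ admissible sets.

Conversely, suppose that $c$ is the only bad vertex, and put $e=\deg(c)-w(c)$. Suppose that $n(u)\geq e+1$ and $w(u)\geq\deg(u)+e$ for every neighbor $u$ of $c$. If the neighbors of $c$ have such a partition, then $K$ is planar.
\end{theo}

For star-shaped graphs with $e=1$ we need no assumption on the weights of the legs.

\begin{theo}\label{star}
Let $G$ be star-shaped, with center $c$ and $w(c)+1$ legs. Then $K$ is planar if and only if there are a leg $\Lambda$ and a neighbor $z$ of $c$ on another leg with the following properties. Here $k\geq0$ is the length of the initial string of $(-2)$-vertices of $\Lambda$, read from the center.
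\begin{enumerate}
\item $p(z),n(z)\geq k+1$ and $w(z)\geq 2k+3$.
\item If $\Lambda$ has a $(k+1)$st vertex and it is one-sided, then $p(z),n(z)\geq k+2$.
\end{enumerate}
\end{theo}

Consider a small Seifert fibered $L$-space $M(e_0;r_1,r_2,r_3)$. If $e_0\neq-2$, all of its contact structures are planar \cite{LS,S}. If $e_0=-2$, every tight contact structure is induced by a standard Stein structure on the three-legged plumbing \cite[Theorem 1.3]{Gh}. None of them is planar if all $r_i\geq1/3$ \cite{GGP}. We settle the remaining cases.

\begin{cor}\label{seifert}
A tight contact structure on an $L$-space $M(-2;r_1,r_2,r_3)$ is planar if and only if the Chern class of its standard Stein filling satisfies the condition of Theorem \ref{star}.
\end{cor}

Theorems \ref{landau} and \ref{star} fall short of deciding planarity for every pair $(G,K)$, and we leave that problem open.

Section \ref{background} collects the results that we quote. Section \ref{lattice} proves some inequalities in the intersection lattice, from which the obstruction in Theorem \ref{main} is deduced in Section \ref{proof}. Planar fibrations are constructed in Section \ref{fibrations}. Section \ref{examples} contains the example showing optimality, and Section \ref{criteria} the proofs of the remaining statements.

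\section{Heegaard-Floer homology and planar fillings}\label{background}

Let $L=H_2(X(G);\Z)$, and let $\langle\,,\rangle$ be the \emph{negative} of the intersection form. Thus $\langle v,v\rangle=w(v)$, and $\langle u,v\rangle=-1$ for adjacent vertices. We write $x=\sum x_vv$, and $x\geq0$ if all $x_v\geq0$. For a set $I$ of vertices, $1_I$ denotes their sum. Given $K$, put
$$\chi(x)=\tfrac12\big(\langle x,x\rangle+K(x)\big).$$
Then $\chi(v)=p(v)$, $\chi(-v)=n(v)$, and
\begin{equation}\label{add}
\chi(x+y)=\chi(x)+\chi(y)+\langle x,y\rangle.
\end{equation}

Suppose that $G$ is negative definite. Decompose $L\otimes\mathbb{R}$ into unit cubes using the basis of vertices. Following N\'emethi \cite{N}, let $S_j$ be the union of the cubes, of all dimensions, with $\chi\leq j$ at every corner. Put $\delta=(K^2+|G|)/4$, and let $\ft$ be the $\mathrm{spin}^c$ structure induced by $K$ on $Y=Y(G)$. If $K$ is the Chern class of a Stein structure inducing $\xi$, then $\delta=d_3(\xi)+1/2$.

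Ozsv\'ath, Stipsicz and Szab\'o \cite[Theorem 1.1]{OSS2} constructed a spectral sequence from the lattice homology of $G$ to $HF^-(Y)$, which respects $\mathrm{spin}^c$ structures and absolute Maslov gradings. Their generator $U^a\otimes[K-2\mathrm{PD}(x),E]$ corresponds to the cube with corners $x-1_I$, $I\subset E$, regarded as a cell of $S_j$, where $j-a$ is the maximum of $\chi$ on these corners. Its degree is $\delta+|E|-2j$. In their normalization, $HF^-_{-i}(Y,\ft)$ is dual to $HF^+_i(-Y,\ft)$. Therefore
\begin{equation}\label{ss}
\dim HF^+_{-\delta+i}(-Y,\ft)\ \leq\sum_{2j-q=i}\dim H_q(S_j;\F).
\end{equation}
If $G$ has at most one bad vertex, the main theorem of \cite{OS1}, in the language of \cite{N}, says that
\begin{equation}\label{onebad}
HF^+(-Y,\ft)\cong\bigoplus_j H^0(S_j;\F),\quad\text{with $H^0(S_j;\F)$ in degree $-\delta+2j$.}
\end{equation}
Since $X(G)$ is negative definite, \cite[Theorem 9.6]{OS2} gives
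\begin{equation}\label{dineq}
d(-Y,\ft)\leq-\delta.
\end{equation}

Now let $P\subset\mathbb{R}^2$ be a disk with holes. Let $W$ be a Lefschetz fibration over the disk with fiber $P$ and homologically non-trivial vanishing cycles $\alpha_1,\dots,\alpha_N$, oriented counterclockwise. Then $W$ has a Stein structure inducing the contact structure supported by the boundary open book \cite{AO,LP,P}. The group $H_2(W)$ consists of the combinations $\sum b_i\alpha_i$ that vanish in $H_1(P)$. By \cite[Propositions 2.1 and 2.4]{GGP},
\begin{equation}\label{ggp}
\Big(\sum b_i\alpha_i\Big)^2=-\sum b_i^2,\qquad c_1\Big(\sum b_i\alpha_i\Big)=\sum b_i.
\end{equation}
Conversely, Wendl \cite{W} proved that every Stein filling of a planar contact manifold is symplectically deformation equivalent to such a fibration. To each hole of $P$ associate the set of vanishing cycles that enclose it. We obtain the following statement.

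\begin{prop}[\cite{GGP,W}]\label{holes}
If $K$ is planar, there are an isometric embedding $b=(b_1,\dots,b_N)\colon L\to\Z^N$ and a family of subsets of $\{1,\dots,N\}$, called \emph{holes}, such that:
\begin{enumerate}
\item every index lies in a hole;
\item $b(L)$ consists of the vectors whose entries sum to zero over every hole;
\item $\chi(x)=\sum_i\tau(b_i(x))$, where $\tau(s)=s(s+1)/2$.
\end{enumerate}
\end{prop}

\section{The Lattice}\label{lattice}

In this section $K$ is planar, and we fix an embedding as in Proposition \ref{holes}. Replacing $b$ by $-b$ replaces $\chi(x)$ by $\chi(-x)$. So every statement below also holds for the function $\chi(-x)$, with $p$ and $n$ interchanged. Note that $\tau(s)\geq\max(s,0)$ for all integers $s$.

\begin{lemm}\label{basic}
For all $x\in L$ and all $i$ we have $\chi(x)\geq\tau(|b_i(x)|)$. In particular, $\chi(x)\geq1$ if $x\neq0$.
\end{lemm}

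\begin{proof}
This is clear if $b_i(x)\geq0$. If $b_i(x)=-s<0$, a hole containing $i$ shows that the positive entries of $b(x)$ add up to at least $s$. Hence $\chi(x)\geq\tau(-s)+s=\tau(s)$.
\end{proof}

For a vertex $c$, let $I(c)=\{i:b_i(c)\neq0\}$, so that $|I(c)|\leq w(c)$. We shall sort other vertices by the index in $I(c)$ at which they meet $c$. This device is familiar from other embedding problems; compare \cite{GGP,IM}.

\begin{lemm}\label{partition}
The neighbors of $c$ can be partitioned into at most $w(c)$ admissible sets. In particular, at most $w(c)$ of them have $p=1$.
\end{lemm}

\begin{proof}
For each neighbor $u$ choose $i\in I(c)$ with $b_i(u)b_i(c)<0$. Let $T$ be a set of neighbors for which the same $i$ was chosen. Then $|b_i(1_T)|\geq|T|$. The members of $T$ are pairwise orthogonal, so $\sum_Tp(u)=\chi(1_T)\geq\tau(|T|)$, and likewise for $n$.
\end{proof}

The next inequality is the key step. It bounds the coordinates of $x$ in the basis of vertices.

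\begin{prop}\label{sup}
Let $x\geq0$, and let $c$ be a vertex at which $x_c=m$ is maximal. Then $\chi(x)\geq p(c)\,m$.
\end{prop}

\begin{proof}
Root $G$ at $c$, and write $v'$ for the parent of $v$. Call a vertex $v\neq c$ \emph{marked} if $b_i(v)\neq0$ for some $i\in I(c)$. All neighbors of $c$ are marked. Deleting the edges $vv'$ for all marked $v$ cuts $G$ into the vertex $c$ and one subtree for each marked $v$, in which $v$ is the only marked vertex. Let $z_v$ be the restriction of $x$ to that subtree. By \eqref{add},
\begin{equation}\label{cut}
\chi(x)=\chi(mc)+\sum_{v\text{ marked}}\big(\chi(z_v)-x_{v'}x_v\big)\geq\chi(mc)+\sum_{v\text{ marked}}\big(\chi(z_v)-mx_v\big).
\end{equation}

A marked vertex has $\langle v,c\rangle\leq0$, so we can choose $i(v)\in I(c)$ with $b_{i(v)}(v)\,b_{i(v)}(c)<0$. For $i\in I(c)$ put
$$y_i=\sum_{i(v)=i}z_v,\qquad s_i=\sum_{i(v)=i}x_v.$$
Unmarked vertices do not contribute to $b_i(y_i)$, and the marked ones contribute with the same sign. So $|b_i(y_i)|\geq s_i$. Distinct $z_v$ have non-positive inner products, so \eqref{add} and Lemma \ref{basic} give
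$$\sum_{i(v)=i}\big(\chi(z_v)-mx_v\big)\geq\chi(y_i)-ms_i\geq\tau(s_i)-ms_i=\tau(s_i-m)-\binom m2\geq-\binom m2.$$
There are at most $w(c)$ indices $i$, and $\chi(mc)=p(c)m+w(c)\binom m2$. Now apply \eqref{cut}.
\end{proof}

Say that $x\geq0$ is \emph{stuck} if $\chi(x-v)>\chi(x)$ whenever $x_v>0$. By \eqref{add}, this means that
\begin{equation}\label{stuck}
\sum_{u\text{ adjacent to }v}x_u\ \geq\ p(v)+w(v)(x_v-1)+1\qquad\text{whenever }x_v>0.
\end{equation}

\begin{lemm}\label{three}
If $x\neq0$ is stuck, then $\chi(x)\geq3$.
\end{lemm}

\begin{proof}
Suppose that $\chi(x)\leq2$. Passing to a component, we may assume that the support of $x$ is a subtree, and we work inside this subtree. By Proposition \ref{sup}, all $x_v\leq2$, and $p(v)=1$ whenever $x_v=2$. Some $x_v$ equals $2$, since otherwise \eqref{stuck} fails at a vertex of valence at most one.

Root the subtree at a vertex with coefficient $2$, and let $c$ be a vertex with coefficient $2$ farthest from the root. All descendants of $c$ have coefficient $1$. By \eqref{stuck}, a childless descendant has $p=1$ and a parent with coefficient $2$, which must be $c$. So all children of $c$ are childless and have $p=1$. By Lemma \ref{partition} there are at most $w(c)$ of them.

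On the other hand, the coefficients of the neighbors of $c$ add up to at least $w(c)+2$, by \eqref{stuck}. Hence $c$ has exactly $w(c)$ children and a parent with coefficient $2$. This parent also has $p=1$, contradicting Lemma \ref{partition}.
\end{proof}

\section{Main theorem}\label{proof}

When there are several bad vertices, the higher homology of $S_j$ contributes to \eqref{ss}. We control it with the following lemma, in which $e(I)$ is the number of edges with both ends in $I$.

\begin{lemm}\label{forest}
Let $F$ be a forest with an integer $a_v$ at each vertex, and let $r\in\Z$. Let $\Delta$ be the simplicial complex of those sets $E$ of vertices for which
$$\phi(I):=\sum_{v\in I}a_v-e(I)\leq r\qquad\text{for all }I\subset E.$$
Let $C$ be its augmented chain complex, with $E$ in degree $|E|$.
\begin{enumerate}
\item If some $a_v\leq0$, then $C$ is acyclic.
\item $H_q(C)=0$ for $q>r$.
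\end{enumerate}
\end{lemm}

\begin{proof}
If $r<0$ then $C=0$, so let $r\geq0$. If $a_v\leq0$, adding $v$ to a set never increases $\phi$, so $\Delta$ is a cone with apex $v$. This proves (1).

We prove (2) by induction on $|F|$, the empty forest being trivial. By (1) we may assume that all $a_v\geq1$. Choose $v$ with at most one neighbor. Adding $v$ to a set never decreases $\phi$. So the link of $v$ in $\Delta$ is the complex associated with $F-v$, with $r$ replaced by $r-a_v$ and the integer at the neighbor of $v$ lowered by one. By induction its homology vanishes in degrees greater than $r-1$. The faces avoiding $v$ span a subcomplex of $C$ whose homology vanishes in degrees greater than $r$, again by induction. The quotient is the chain complex of the link, shifted up by one. The long exact sequence gives (2).
\end{proof}

\begin{prop}\label{vanish}
If $K$ is planar, then $S_j$ is empty for $j<0$. For $j\geq0$, the reduced homology $\widetilde H_q(S_j;\F)$ vanishes unless $j\geq q+3$.
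\end{prop}

\begin{proof}
The first statement follows from Lemma \ref{basic}. Let $j\geq0$ and $S_j^+=S_j\cap\{x\geq0\}$. It is enough to prove the vanishing for the pairs $(S_j^+,\{0\})$ and $(S_j,S_j^+)$.

Filter the chain complex of the first pair by the sum of the coordinates of the top corner of a cube. The associated graded complex has one summand for each non-zero $x\geq0$. It is spanned by the cubes $\{x-1_I:I\subset E\}$ in $S_j$, with $E$ contained in the support of $x$. We have
$$\chi(x-1_I)-\chi(x)=\sum_{v\in I}a_v-e(I),\qquad a_v=\chi(x-v)-\chi(x).$$
So this summand is a complex as in Lemma \ref{forest}, with $r=j-\chi(x)$. If it has homology in degree $q$, then $x$ is stuck and $q\leq j-\chi(x)$. Lemma \ref{three} gives $q\leq j-3$.

The cubes of the second pair are those whose bottom corner $x$ has a negative coordinate. Filter by the bottom corner, and apply Lemma \ref{forest} to $G$ with $a_v=\chi(x+v)-\chi(x)$. If the summand of $x$ has homology in degree $q$, then all $a_v>0$ and $q\leq j-\chi(x)$. Write $x=x^+-y$, where $x^+,y\geq0$ have disjoint supports, so that $y\neq0$. If $y_v>0$, then
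$$\chi(-y+v)-\chi(-y)=a_v-\langle x^+,v\rangle>0.$$
Thus $y$ is stuck for the function $\chi(-\,\cdot)$, and $\chi(-y)\geq3$. Finally,
\begin{equation}\label{parts}
\chi(x)=\chi(x^+)+\chi(-y)-\langle x^+,y\rangle\geq\chi(x^+)+\chi(-y).
\end{equation}
So $\chi(x)\geq3$, and again $q\leq j-3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K$ be the Chern class of the Stein structure. By Proposition \ref{vanish}, a non-zero group $\widetilde H_q(S_j;\F)$ has $2j-q\geq6$. So for $i<6$, the right hand side of \eqref{ss} is $1$ if $i=0,2,4$, and is $0$ otherwise. In particular $HF^+(-Y,\ft)$ vanishes below degree $-\delta$. Together with \eqref{dineq}, this gives $d=-\delta=-d_3(\xi)-1/2$. The image of $HF^\infty$ has rank one in each of the degrees $d$, $d+2$, $d+4$. It therefore accounts for all of $HF^+(-Y,\ft)$ below degree $d+6$.

The last assertion is proved in Example \ref{six}.
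\end{proof}

\section{Planar Fibrations}\label{fibrations}

We describe a Lefschetz fibration by drawing its vanishing cycles at distinct heights in $P\times[0,1]\subset\partial(P\times D^2)$. The $2$-handles are attached with framing $-1$ relative to the page.

A \emph{model} of $(G,K)$ is a planar fibration as in Section \ref{background}, with a diffeomorphism of its total space to $X(G)$ that takes $c_1$ to $K$. If a model exists, then $K$ is planar. Some vanishing cycles of a model will be designated as \emph{ports}. The cocores of their handles are required to be simultaneously isotopic to disjoint fibers of the disk bundles of $X(G)$. We orient a port at the vertex $v$ so that it has coefficient $1$ in the class of $v$.

Two copies of the core of an annulus give a model of a single vertex of type $(1,1)$, with two ports. We shall enlarge models by local modifications near a port $\alpha$.

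Choose an annulus $A=S^1\times[-1,1]\subset P$ with coordinates $(\theta,\rho)$, such that $\alpha=\{\rho=0\}$ runs \emph{forward}, in the direction of increasing $\theta$, with $\rho>0$ on its left. Both sides of $\alpha$ contain boundary components of $P$. So we may stretch $A$ until each of its boundary circles shares an arc with $\partial P$. We work in $A$ times a small interval of heights $t$, which contains no vanishing cycle other than $\alpha$. The coordinates $(\theta,\rho,t)$ are positively oriented, and $R$ denotes the $(\rho,t)$-rectangle. New bands will be attached along the two shared arcs, with unlinked pairs of feet, so the fiber stays planar.

Each new vanishing cycle will either be \emph{small}, meaning that it surrounds new holes only, or become parallel to $\alpha$ when the new holes are filled in. Small cycles are oriented counterclockwise, and the others forward. In the class of each new vertex, the coefficients of the cycles of the second kind, including $\alpha$, will add up to zero. So by \eqref{ggp}, $K$ of the vertex is the sum of the coefficients of the small cycles. The weight is also given by \eqref{ggp}, so we need not keep track of the framings of the new vertices.

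Every construction has a \emph{mirror}, obtained by the rotation $(\theta,\rho,t)\mapsto(\theta,-\rho,-t)$. It has the same smooth effect, with the roles of $p$ and $n$ interchanged.

We use two operations. The first is a form of the usual way of placing a knot on a page by stabilizing the open book; compare \cite{E,O}.

\medskip
\noindent\textbf{Bridges.} Suppose that an attaching circle contains an embedded horizontal arc $\gamma$, whose ends lie over one component of $\partial P$ and are joined to the rest of the circle by vertical segments. To \emph{bridge} $\gamma$, attach a band to $P$ joining its ends, and let the circle cross the band in place of $\gamma$. Then add the vanishing cycle $g$ formed by $\gamma$ and the core of the band, at the height of $\gamma$.

The new $1$-handle and the two $2$-handles that cross it together form a single $2$-handle, attached along the original circle. Its core is the sum of the two cores, and its cocore is isotopic to either of the two cocores. We call this simplification \emph{undoing} the bridge.

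\medskip
\noindent\textbf{Curls.} Let $f$ be a small cycle next to the boundary $\rho=1$, and consider a forward strand that passes to the right of $f$ at an adjacent height. A \emph{curl} around $f$ is an extra counterclockwise loop of the strand, parallel to $f$. It has a single self-crossing, at which the later branch lies on top.

\begin{lemm}\label{curl}
Sliding the strand over the handle $f$ removes the curl and inserts a right-handed full twist between the strand and the nearby forward arc of $f$.
\end{lemm}

\begin{proof}
The framing curve of $f$ is its push-off in the page, with one left-handed twist about $f$. Place this twist in a short arc next to the crossing. The slide replaces the long part of the loop by this short arc, traversed backward. We obtain a small kink whose backward part clasps $f$.

This tangle has three crossings, and all are positive. At the clasp, the earlier branch of the kink passes under $f$ and the later one passes over $f$. Since the later branch also passes over the earlier one, a third Reidemeister move takes $f$ across the self-crossing. A first Reidemeister move then removes the kink. What remains is a pair of forward strands with two positive crossings.
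\end{proof}

A curl can be made to lie in a page as follows. Pull two points of the strand to the boundary: the point where its backward run ends, and a point after the crossing and ahead of the whole loop. The arc between them is embedded and contains the upper branch. Bridge it. The rest of the strand is now embedded at one height, and the new cycle $g$ is small. Undoing this bridge and sliding over $f$ adds $g-f$ to the class of the strand.

\begin{lemm}\label{stab}
If $v$ has a port, one can add $(1,0)$ or $(0,1)$ to the type of $v$, and increase the number of its ports by one.
\end{lemm}

\begin{proof}
Push a finger of the port $\alpha$ to $\rho=1$, and bridge a boundary-parallel arc at its tip. This replaces $\alpha$ by $\alpha'+f$, where $f$ is the small cycle around the new hole. Undoing the bridge gives back $\alpha$ with its framing lowered by one. The cocore of $\alpha$ is a fiber over $v$, so the only effect is to lower the Euler number at $v$ by one. The value $K(v)$ increases by one, and both $\alpha'$ and $f$ are ports. The mirror gives the other case.
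\end{proof}

We refer to this modification of a strand as a \emph{finger} with cycle $f$. Since $f$ is parallel to a boundary component, its height can be chosen freely.

\begin{lemm}\label{tour}
Consider a tournament on $k\geq1$ players, in which player $i$ has $a_i$ wins. Using up one port at $v$, one can attach $k$ leaves to $v$, the $i$th of which has type $(1+a_i,k)$ and $1+a_i$ ports.
\end{lemm}

\begin{proof}
We describe the mirror construction. Take $k$ parallel copies of the port $\alpha$, at heights just above it. Sliding the solid torus that contains them over $\alpha$ turns them into $k$ meridians of $\alpha$ with a left-handed full twist. So if we first give the copies a right-handed full twist, they become unlinked meridians. Attaching handles along these plumbs $k$ disk bundles to $v$.

The right-handed full twist is the product, in a suitable order, of the Artin generators $A_{ij}$ of the pure braid group, each taken once. Here $A_{ij}$ is the right-handed full twist of strands $i$ and $j$ along an arc in $R\cap\{\rho\geq0\}$. Assign disjoint $\theta$-intervals to these factors. In the interval of $A_{ij}$, give the loser a finger with cycle $f$, and put $f$ at a height next to the winner. Give the winner a curl around $f$, bridged with cycle $g$. Undo the bridge $g$, slide the winner over $f$, and undo the bridge $f$. By Lemma \ref{curl}, the result is $A_{ij}$.

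The class of the $i$th leaf is thus its own vanishing cycle minus $\alpha$, plus a term $f$ for each loss and a term $g-f$ for each win. Its type is
$$(1,1)+(k-1-a_i)(1,0)+a_i(1,1)=(k,1+a_i).$$
Its own vanishing cycle and its $a_i$ cycles $g$ are ports.
\end{proof}

Lemma \ref{stab} and the case $k=1$ of Lemma \ref{tour} allow us to attach a leaf $u$ of any type, with $w(u)-1$ ports. So \emph{any branch without bad vertices can be grown from a single port}. This much is the construction of \cite{S}.

\begin{lemm}\label{spiral}
Let $k\geq0$. Using up one port at $v$, one can attach to $v$ both a leaf $z$ and a chain of $k$ vertices of type $(1,1)$, possibly followed by a further vertex $u$. The types can be chosen in any of the following ways, or their mirrors:
\begin{enumerate}
\item $z$ has type $(k+2,k+1)$, and $u$ is absent;
\item $z$ has type $(k+2,k+1)$, and $u$ has type $(2,2)$;
\item $z$ has type $(k+2,k+2)$, and $u$ has type $(2,1)$.
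\end{enumerate}
Each of $z$ and $u$ has a port.
\end{lemm}

\begin{proof}
Choose $\theta_{k+1}<\dots<\theta_0$ in the arc that $\{\rho=1\}$ shares with $\partial P$, and heights $t_0>\dots>t_k>t_*$ above the port $\alpha=\alpha_0$. For $0\leq j\leq k$, let $\gamma_j$ be the following arc at height $t_j$. It leaves $\rho=1$ just behind $\theta_j$, runs forward along $\rho=1/2$ almost once around $A$, and returns to $\rho=1$ just ahead of $\theta_{j+1}$.

Using vertical segments, join the end of each $\gamma_j$, $j<k$, to the start of $\gamma_{j+1}$ by a short arc at height $t_*$. Join the end of $\gamma_k$ to the start of $\gamma_0$ by an arc $\sigma$ at height $t_*$ that runs forward along $\rho=3/4$. Call the resulting knot $Z$. Bridging all the $\gamma_j$ gives forward cycles $g_0,\dots,g_k$, and a small cycle $Z_0$ at height $t_*$ around the $k+1$ new holes. Add parallel copies $\alpha_1,\dots,\alpha_k$ of $\alpha$, at increasing heights below $t_*$.

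(1) Undo the bridges and cut short the intermediate vertical segments. Then $Z$ descends from $t_0$ to $t_*$ while winding $k+1$ times around $A$, and rises again along $\rho=1$. A descending arc is determined up to isotopy by its homotopy class in $A$. So we may assume that $Z$ is the graph of a map $\ell\to S^1$ of degree $k+1$, where $\ell\subset R$ is an embedded counterclockwise loop.

Each $\alpha_j$ projects to a point outside $\ell$. Its framing curve, reversed, is the graph of a map of degree $-1$ on a small counterclockwise circle around that point. Sliding $Z$ over $\alpha_j$ therefore enlarges $\ell$ to enclose the point, and lowers the degree by one. After doing so for $j=0,\dots,k$, the degree is zero. So $Z$ is a meridian of a solid torus that contains all the $\alpha_j$.

Inside this solid torus, slide $\alpha_k$ over $\alpha_{k-1}$, then $\alpha_{k-1}$ over $\alpha_{k-2}$, and so on. This produces a chain of unknots hanging on $\alpha_0$, and $Z$ is a meridian of $\alpha_0$ unlinked from the chain. The new classes are $\alpha_j-\alpha_{j-1}$, of type $(1,1)$, and
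$$z=Z_0+\sum_{j=0}^k(g_j-\alpha_j).$$
This has $w(z)=2k+3$ and $K(z)=1$, as required.

For the other two cases, add one more parallel copy $\beta$ of $\alpha$, above $\alpha_k$ and just below $t_*$. Suppose that we insert a right-handed full twist between $\beta$ and the lowest arc $\sigma$ of $Z$. This enlarges $\ell$ to enclose the projection of $\beta$, without changing the degree. The argument above then applies, starting with a slide of $\beta$ over $\alpha_k$, and $\beta$ becomes the last vertex $u$ of the chain. We insert the twist in two ways.

(2) Give $\beta$ a curl around $Z_0$, and bridge it. This replaces $\beta$ by a forward cycle $\beta_0$ and a small cycle $g$. Undo this bridge and slide over $Z_0$ before undoing the bridges $g_j$. Lemma \ref{curl} gives the twist. The class $z$ is as before, and $u=\beta_0+g-Z_0-\alpha_k$ has type $(2,2)$.

(3) Give $\beta$ a finger with cycle $f$, just ahead of $\theta_0$, and call the new strand $\beta_0$. Prolong $\sigma$ forward past the new hole, and let it return backward over the new band to $\theta_0$. The cycle $Z_0$ is still embedded, and now surrounds this hole as well. Undo the bridges $g_j$. The initial part of $\gamma_0$ crosses over $\sigma$ once, so the modification of $Z$ is a curl around $f$. Sliding $Z$ over $f$ and undoing the bridge $f$ gives the twist. Now
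$$z=Z_0-f+\sum_{j=0}^k(g_j-\alpha_j),\qquad u=\beta_0+f-\alpha_k,$$
which have types $(k+2,k+2)$ and $(2,1)$.

In all cases $g_0$ is a port of $z$, and in the last two $\beta_0$ is a port of $u$.
\end{proof}

\section{Examples}\label{examples}

The first example completes the proof of Theorem \ref{main}. The second compares that theorem with the earlier Floer-theoretic obstructions.

\begin{exam}\label{six}
Let $G$ have a center $c$ of weight $-2$ and six leaves $u_1,\dots,u_6$ of weight $-5$. It is negative definite. Choose $K$ so that $c$ has type $(1,1)$ and the leaves have type $(2,3)$. Apply Lemma \ref{tour}, with the cyclic tournament on three players, at each of the two ports of $c$. This shows that $K$ is planar, and hence $d=-\delta$.

For $x=3c+\sum u_i$ we find
$$\chi(x)=3,\qquad\chi(x\pm c)=\chi(x-u_i)=4,\qquad\chi(x+u_i)=7.$$
So $x$ is an isolated point of $S_3$, which also contains $0$. By \eqref{onebad}, the group $HF^+_{d+6}(-Y,\ft)$ has rank at least two. The reduced group is therefore non-zero in degree $d+6$.
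\end{exam}

\begin{exam}\label{seven}
Let $G$ have a center $c$ of type $(1,1)$ and seven leaves of type $(2,7)$. Then
$$\chi\Big(ac+\sum s_iu_i\Big)=a^2+\sum_{i=1}^7\Big(\tfrac92s_i^2-\big(a+\tfrac52\big)s_i\Big).$$
Each summand is at least $-(a+5/2)^2/18$, so $\chi>0$ if $a\leq-1$ or $a\geq5$. For $0\leq a\leq2$ the summands are non-negative, and for $a=0$ they vanish only at $s_i=0$. For $a=3,4$ the minimum of $\chi$ is $2$.

Thus $\chi>0$ away from the origin. By \eqref{onebad}, the lowest degree of $HF^+(-Y,\ft)$ is $d=-\delta$, and the group in this degree has rank one. For a Stein structure with Chern class $K$, the invariant $c^+(\xi)$ is the non-zero element of this group. So it lies in the image of every power of $U$, and neither \cite{OSS1} nor Theorem \ref{kar} gives an obstruction.

However, $S_2$ has points with $a=0$ and with $a=3$, and none with $a=2$. So the reduced group is non-zero in degree $d+4$, and $\xi$ is not planar by Theorem \ref{main}.
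\end{exam}

\section{Planarity Criteria}\label{criteria}

\begin{proof}[Proof of Theorem \ref{landau}]
The first statement is Lemma \ref{partition}. For the converse, note that subsets of admissible sets are admissible. So we may assume that there are exactly $w(c)$ non-empty parts, each of size at most $e+1$. By Lemma \ref{stab}, the vertex $c$ has a model with $w(c)$ ports. We use one port for each part.

Let $S$ be a part, of size $k$. A family of pairs in $S$ with union $T$ has at most $\binom{|T|}2\leq\sum_T(p(u)-1)$ members. By Hall's theorem, we can choose a winner in each pair so that $u$ wins at most $p(u)-1$ times. Apply Lemma \ref{tour} to this tournament. Since $k\leq e+1\leq n(u)$, Lemma \ref{stab} raises each $u\in S$ to its prescribed type. It then has $w(u)-k\geq\deg(u)-1$ ports, from which the rest of $G$ can be grown.
\end{proof}

For Theorem \ref{star} we need one more property of the embedding in Proposition \ref{holes}.

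\begin{lemm}\label{string}
Let $K$ be planar. Let $I$ be a set of $k+1$ indices such that every hole either contains $I$ or is disjoint from it. Let $z$ be a vertex such that $b(z)$ is constant and non-zero on $I$.
\begin{enumerate}
\item $p(z),n(z)\geq k+1$.
\item If $k\geq1$, then $w(z)\geq2k+3$.
\item If $z$ is orthogonal to a one-sided vertex $u$ with $\sum_{i\in I}b_i(u)\neq0$, then $p(z),n(z)\geq k+2$.
\end{enumerate}
\end{lemm}

\begin{proof}
By symmetry we may assume that $b(z)$ is positive on $I$. The number $p(z)$ is at least the sum of the positive entries of $b(z)$, and $n(z)$ is at least the sum of the absolute values of the negative ones. Within any hole these two sums agree. A hole containing $I$ now gives (1).

(2) Suppose that $p(z)=n(z)=k+1$. Then equality holds in these estimates. So $b(z)$ equals $1$ on $I$, equals $-1$ on a set $J$ of $k+1$ indices, and vanishes elsewhere. Every hole then contains $I\cup J$ or is disjoint from it. By Proposition \ref{holes}(2), the difference of the $i$th and $j$th unit vectors belongs to $b(L)$ for all $i\in I$ and $j\in J$. Hence $z$ is a sum of classes $x$ with $\chi(x)=\chi(-x)=1$.

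By \eqref{parts} and Lemma \ref{basic}, such a class satisfies $x\geq0$ or $-x\geq0$. By Proposition \ref{sup}, it equals $\pm1_T$ for some set $T$ of vertices. Now $\chi(1_T)$ is $\sum_T(p(v)-1)$ plus the number of components of $T$, and similarly for $\chi(-1_T)$ and $n$. So $T$ consists of $(-2)$-vertices. This puts the basis vector $z$ in the span of the $(-2)$-vertices, although $w(z)=2k+2\geq4$. This is a contradiction.

(3) Since $u$ is one-sided, one of $\pm b(u)$ has a single entry $1$, and all its other entries are $0$ or $-1$. So a hole that meets the support of $b(u)$ contains this distinguished index and exactly one other index of the support. It follows that two indices in the support lie in a common hole if and only if $b(u)$ has opposite signs at them.

Replacing $u$ by $-u$ if necessary, assume that $\sum_Ib_i(u)>0$. Then $b(u)$ is positive at some index in $I$. By orthogonality there is $j\notin I$ with $b_j(z)b_j(u)<0$.

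If $b_j(u)<0$, some hole contains $I$ and $j$. The positive entries of $b(z)$ in this hole add up to at least $k+2$, and we are done. If $b_j(u)>0$, then $b_j(z)<0$ and no hole contains both $I$ and $j$. A hole containing $I$ then gives $n(z)\geq k+2$. A hole containing $j$ shows that $b(z)$ has a positive entry outside $I$, so $p(z)\geq k+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{star}]
Suppose that $K$ is planar. Since $c$ has more than $|I(c)|$ neighbors, two of them have non-zero entries at a common index $i$.

Suppose first that both have $w\geq3$. By Lemma \ref{string}(3) with $I=\{i\}$, one of them is not one-sided. Call it $z$, and let $\Lambda$ be the leg of the other. Conditions (1) and (2) hold with $k=0$.

Otherwise one of the two begins a maximal string $u_1,\dots,u_k$ of $(-2)$-vertices on a leg $\Lambda$, with $k\geq1$. Call the other one $z$. Each $b(u_j)$ is a difference of two unit vectors, and two such differences are orthogonal only if their supports are disjoint. So, up to a common sign and a relabeling, $b(u_j)=\epsilon_{j-1}-\epsilon_j$ for distinct unit vectors $\epsilon_0,\dots,\epsilon_k$. Let $I$ be the set of these $k+1$ indices. Every hole contains $I$ or is disjoint from it. Since $z$ is orthogonal to the string, $b(z)$ is constant on $I$, and it is non-zero at $i\in I$. Parts (1) and (2) of Lemma \ref{string} give condition (1).

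If $\Lambda$ has a next vertex $u$, then $b(u)$ is constant on the first $k$ indices of $I$ and differs by one at the last. So its sum over $I$ is non-zero, and Lemma \ref{string}(3) gives condition (2).

Conversely, suppose that $\Lambda$ and $z$ exist. By condition (1), the type of $z$ is at least $(k+2,k+1)$ or at least $(k+1,k+2)$, componentwise. If $\Lambda$ has only $k$ vertices, use case (1) of Lemma \ref{spiral} or its mirror. If the next vertex $u$ is not one-sided, use case (2) or its mirror. If $u$ is one-sided, its type is at least $(2,1)$ or at least $(1,2)$, and by condition (2) we can use case (3) or its mirror. This uses one of the $w(c)$ ports of $c$. Raise the types of $z$ and $u$ by Lemma \ref{stab}, and complete the two legs from their ports. Grow the other $w(c)-1$ legs from the remaining ports of $c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{seifert}]
Write $\xi_K$ for the contact structure induced by the standard Stein structure with Chern class $K$. If $\xi_K$ is planar, then $K$ is planar, and the condition holds by Theorem \ref{star}.

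Conversely, if the condition holds, some Stein structure with Chern class $K$ induces a planar contact structure $\xi$. It is tight, so by \cite[Theorem 1.3]{Gh} it is isotopic to some $\xi_{K'}$. Stein structures on one manifold that induce isotopic contact structures have the same first Chern class \cite{LM}. Hence $K'=K$.
\end{proof}

\end{document}
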